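# Frequency-dependent strong gravitational lensing by an electrically charged black hole in Eddington-inspired Born-Infeld gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the flux of the images formed by an electrically charged black hole in Eddington-inspired Born-Infeld gravity from the linearized field equations, without treating light as a test field. The flux is the geometrical magnification times the probability that the light escapes conversion into gravitational waves. This probability depends on the coupling constant $\kappa$ and the frequency $\omega$ only through $\kappa\omega$. For a black hole of mass $M$ and comparable charge, the relativistic images therefore respond at order unity to $|\kappa|\sim M/\omega$, which is smaller by a factor $\omega M$ than the scale $M^2$ probed in earlier work. We obtain the strong deflection limit of the probability, a bound valid for every image order, and a sharp $|\kappa\omega|^{-4/5}$ law for the loss of light. The flux ratio of two images over any frequency band determines $|\kappa|$. On the other hand, a ratio above the Schwarzschild value, previously proposed as a signature of modified gravity, also occurs in general relativity. If the black hole rotates, the images acquire a circular polarization that is odd in $\kappa$.

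## I. Introduction

Most precise tests of general relativity concern weak gravitational fields. Light that winds around a black hole samples a strong field, and it forms a sequence of relativistic images whose positions and brightness can be used to compare theories of gravity [1,2].

Eddington-inspired Born-Infeld gravity (EiBI) [3,4] is a convenient theory for such a comparison. It has one coupling constant $\kappa$, with the dimension of length squared, and it departs from general relativity only where the energy-momentum tensor is nonzero. Its simplest black hole that differs from those of general relativity is therefore the electrically charged one.

Lensing by this black hole was studied in Refs. [5,6]. Sotani and Miyamoto [7] treated both signs of $\kappa$ and computed the positions and magnifications of the relativistic images. For the charge $Q=0.5M$ and $|\kappa|=10M^2$, they found changes of 5–13% in the magnitude difference between the images. They also proposed that a flux ratio above the Schwarzschild value would point to a theory other than general relativity. Later work includes rotating lenses [8]. The analyses of the charged black hole in Refs. [5,7] let light follow null geodesics of the physical metric with conserved photon number.

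However, light is a perturbation of the same field that carries the charge, and it mixes with gravitational waves [9]. Gerlach [10] and Sibgatullin [11] derived this mixing in the geometrical optics of general relativity. Ould El Hadj and Dolan [12] showed that it is of order unity for rays passing close to a Reissner-Nordström black hole. Recent work treats conversion by Kerr-Newman [13] and regular [14] black holes. It is also known that a refractive index suppresses the conversion [15]. EiBI supplies such an index, because EiBI with a Maxwell field is equivalent to general relativity with Born-Infeld electrodynamics [16]. To our knowledge, the competition between the two effects has not been included in the lensing by this black hole.

In this paper we include both. We derive a two-component transport equation along the ray and use it to find the flux of the images as a function of $\kappa\omega$. The transport equation holds at the leading order of geometrical optics, $\omega M\to\infty$ at fixed image order, which is also the approximation behind the use of null geodesics. Its consequences are derived analytically, and all quoted numbers are evaluations of closed formulae. We set $c=G=1$, use Gaussian units and the signature $(-,+,+,+)$, and take $Q>0$.

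## II. Electrically charged black hole in EiBI

With vanishing cosmological constant, the field equations are [3]

$$
q_{\mu\nu}=g_{\mu\nu}+\kappa R_{\mu\nu}[q],\qquad 
\sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,(g^{\mu\nu}-\kappa\tau^{\mu\nu}). \tag{1}
$$

Here $g_{\mu\nu}$ is the physical metric, $q_{\mu\nu}$ is the auxiliary metric with inverse $q^{\mu\nu}$, and

$$
\tau_{\mu\nu}\equiv8\pi T_{\mu\nu}=2F_{\mu\alpha}F_\nu{}^{\alpha}-\tfrac12g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta},\qquad F=dA .
$$

For a non-null field there is a $g$-orthonormal frame in which the electric and magnetic fields $E$ and $B$ both lie along the first spatial axis. In this frame

$$
\kappa\tau^\mu{}_\nu=\xi\,\mathrm{diag}(-1,-1,1,1),\qquad \xi\equiv\kappa(E^2+B^2).
$$

We assume $|\xi|<1$ in the region traversed by the light. The determinant of the second equation in (1) gives $\sqrt{-q}=(1-\xi^2)\sqrt{-g}$. Since $(1-\kappa\tau)^{-1}=(1+\kappa\tau)/(1-\xi^2)$, the field equations take the exact form

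$$
q_{\mu\nu}=g_{\mu\nu}+\kappa\tau_{\mu\nu},\qquad R_{\mu\nu}[q]=\tau_{\mu\nu},\qquad 
\partial_\mu\!\left(\sqrt{-g}\,g^{\mu\alpha}g^{\nu\beta}F_{\alpha\beta}\right)=0. \tag{2}
$$

The static, asymptotically flat black hole [3,7] has $\xi=\kappa Q^2/r^4$ and

$$
g_{\mu\nu}dx^\mu dx^\nu=-\psi^2f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),
$$

$$
\psi^2=\frac1{1+\xi},\qquad 
\psi^2f=\frac1{1-\xi}\left[1-\frac{2M}{H}+\frac{Q^2}{H}\int_r^\infty\frac{dH}{dr'}\frac{dr'}{r'^2}\right],\qquad H=r\sqrt{1+\xi}. \tag{3}
$$

It depends smoothly on $\kappa$ and reduces to the Reissner-Nordström solution at $\kappa=0$.

## III. Propagation of light

We regard $q_{\mu\nu}$ and $A_\mu$ as the independent fields. The first equation in (2) then makes $g_{\mu\nu}$ an algebraic function of $q_{\mu\nu}$ and $F_{\mu\nu}$. Second derivatives of $q$ occur only in the Einstein equation, and second derivatives of $A$ only in the Maxwell equation. Gravitational waves thus propagate on the null cone of $q$, while the cone of light is that of the Maxwell equation at fixed $q$.

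In the $q$-orthonormal frame, $F$ has the components $\hat E=E/(1-\xi)$ and $\hat B=B/(1+\xi)$. Its $g$-dual has the components $\hat D=E/(1+\xi)$ and $\hat H=B/(1-\xi)$. The definition of $\xi$ gives

$$
(1-\xi)^2(1+4\kappa\hat E^2)=(1+\xi)^2(1-4\kappa\hat B^2), \tag{4}
$$

and hence

$$
\frac{\hat D}{\hat E}=\frac{\hat B}{\hat H}=\left(\frac{1-4\kappa\hat B^2}{1+4\kappa\hat E^2}\right)^{1/2}.
$$

This is the Born-Infeld constitutive law with inverse squared critical field $-4\kappa$, in agreement with Ref. [16]. In that theory both polarizations propagate on the null cone of $q_{\mu\nu}-4\kappa F_{\mu\alpha}F_{\nu\beta}q^{\alpha\beta}$ [17]. This tensor is $q$ multiplied by $1+4\kappa\hat E^2$ on the $01$ plane and by $1-4\kappa\hat B^2$ on the $23$ plane. By Eq. (4) it is conformal to

$$
\hat g_{\mu\nu}=g_{\mu\nu}-\kappa\tau_{\mu\nu}. \tag{5}
$$

The null geodesics of $g$ therefore describe neutral massless probes, but not the light of the field that carries the charge. We differ here from a remark in Ref. [16], and Eq. (10) below gives an independent check. The result is consistent with the failure of the correspondence between quasinormal modes and null geodesics found in Ref. [18].

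For the black hole (3), the rays of $\hat g$ with impact parameter $b$ obey

$$
\frac{d\phi}{dr}=\frac{\psi}{r^2\eta\sqrt{b^{-2}-W}},\qquad W=\frac{\psi^2f}{r^2\eta},\qquad \eta=\frac{r^4-\kappa Q^2}{r^4+\kappa Q^2}. \tag{6}
$$

Setting $\eta=1$ gives the orbits of Ref. [7].

As $\kappa\to0$ the cones of $q$ and $\hat g$ merge, so the two kinds of wave cannot be treated separately. We resolve this region by taking $\omega\to\infty$ with

$$
k\equiv\kappa\omega
$$

fixed. The background may be any family of solutions of Eq. (2) that is smooth in $\kappa$. From now on indices are moved with $q$. We write

$$
\delta A_\mu=e_\mu e^{i\omega S},\qquad \delta q_{\mu\nu}=h_{\mu\nu}e^{i\omega S},\qquad p_\mu=\partial_\mu S,\qquad v_\mu=F_{\mu\nu}p^\nu ,
$$

and impose the Lorenz and de Donder gauges. At the highest order we find $p^2=0$, $p\cdot e=0$ and $p^\mu h_{\mu\nu}=\tfrac12h^\alpha{}_\alpha\, p_\nu$.

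The perturbation of the energy-momentum tensor is $\delta\tau_{\mu\nu}=i\omega t_{\mu\nu}e^{i\omega S}+O(1)$, where

$$
t_{\mu\nu}=2\left[p_\mu F_{\nu\alpha}e^\alpha+p_\nu F_{\mu\alpha}e^\alpha-e_\mu v_\nu-e_\nu v_\mu+q_{\mu\nu}\,v\cdot e\right]. \tag{7}
$$

Direct contraction gives $t^\mu{}_\mu=0$, $t_{\mu\nu}p^\nu=0$, and $t_{\mu\nu}v^\nu\doteq-2v^2e_\mu$. The symbol $\doteq$ means equality up to a multiple of $p_\mu$. The physical metric is perturbed by

$$
\delta g_{\mu\nu}=\delta q_{\mu\nu}-\kappa\,\delta\tau_{\mu\nu}=(h_{\mu\nu}-ikt_{\mu\nu})e^{i\omega S}+O(1/\omega).
$$

Let $\mathcal D=p\cdot\nabla+\tfrac12\nabla\cdot p$. Since $\delta R_{\mu\nu}=-\tfrac12\Box\,\delta q_{\mu\nu}+O(1)$, the Einstein equation at order $\omega$ is

$$
\mathcal Dh_{\mu\nu}=-t_{\mu\nu}. \tag{8}
$$

The background satisfies $g^{\mu\nu}=q^{\mu\nu}+\kappa\tau^{\mu\nu}+O(\kappa^2)$, so the linearized Maxwell equation is

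$$
\nabla_\mu\Big[\delta F^{\mu\nu}+\kappa\big(\tau^{\mu\alpha}\delta F_\alpha{}^{\nu}+\tau^{\nu\beta}\delta F^\mu{}_\beta\big)+\big(\tfrac12\delta g^\alpha{}_\alpha F^{\mu\nu}-\delta g^{\mu\alpha}F_\alpha{}^\nu-\delta g^{\nu\beta}F^\mu{}_\beta\big)\Big]=O(1). \tag{9}
$$

Up to multiples of $p^\nu$ and the common factor $\omega e^{i\omega S}$, the three terms contribute as follows.

- The first gives $2i\mathcal De^\nu$.
- The second gives $-2kv^2e^\nu$, because $\tau_{\mu\nu}p^\mu p^\nu=2v^2$.
- The third gives $i(h^{\nu\beta}-ikt^{\nu\beta})v_\beta\doteq ih^{\nu\beta}v_\beta-2kv^2e^\nu$. Its first two parts cancel by the gauge condition and the properties of $t_{\mu\nu}$.

Their sum yields

$$
i\mathcal De_\mu\doteq2kv^2e_\mu-\tfrac i2h_{\mu\nu}v^\nu. \tag{10}
$$

The coefficient $2kv^2$ equals $\tfrac12\omega(\hat g^{-1})^{\mu\nu}p_\mu p_\nu$ at this order, which confirms Eq. (5). Half of it comes from $\delta g$ and is missed if light is treated as a test field.

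Now choose a parallel-transported complex null vector $m^\mu$ with $m\cdot p=0$ and $m\cdot\bar m=1$. The gauge condition implies $h(m,p)=h(m,\bar m)=0$. Define

$$
w=\sqrt2\,F_{\mu\nu}m^\mu p^\nu,\qquad \Psi=\left(e\cdot m,\ -i\,h(m,m)/\sqrt8\right)^T .
$$

Then $|w|^2=v^2$, $h(m,v)=\bar w\,h(m,m)/\sqrt2$, and $t(m,m)=-\sqrt8\,w\,e\cdot m$. The electromagnetic and gravitational energy fluxes are $\omega^2|\Psi_1|^2/8\pi$ and $\omega^2|\Psi_2|^2/8\pi$.

The term $\nabla\cdot p$ in $\mathcal D$ gives both components the usual focusing factor. After removing it, Eqs. (8) and (10) become

$$
i\frac{d\Psi}{d\lambda}=\begin{pmatrix}2k|w|^2&\bar w\\ w&0\end{pmatrix}\Psi , \tag{11}
$$

where $\lambda$ is the affine parameter, normalized to unit energy at infinity. The opposite helicity obeys the same equation with $w\to\bar w$. At $k=0$ this is Gerlach's equation [10], and the diagonal term has the role of the refractive term in Ref. [15]. The coefficients can be evaluated on the $\kappa=0$ background, since the difference is $O(1/\omega)$.

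For incident light we take $\Psi(-\infty)=(1,0)^T$ and define the survival probability $P=|\Psi_1(+\infty)|^2$. Relative to the unlensed source, an image with geometrical magnification $\mu$ then has the flux

$$
\mathcal F=\mu\,P(\kappa\omega). \tag{12}
$$

It remains to consider $|k|\to\infty$, which includes every fixed $\kappa\neq0$. We then take $S$ to be an eikonal of $\hat g$. On a nonradial ray $q^{\mu\nu}p_\mu p_\nu$ is nonzero and of order $\kappa$, so the Einstein equation gives $h=O(e/k)$ on any bounded part of the ray. The part beyond a large radius $r_*$ converts an amplitude of at most $O(Qb/r_*^2)$. Hence Eq. (12) holds with $P\to1$ and with $\mu$ computed from Eq. (6). The two regimes join, since we show below that the solution of Eq. (11) also has $P\to1$.

We note one symmetry for later use. Complex conjugation of Eq. (11), followed by $\Psi_2\to-\Psi_2$, sends $(w,k)$ to $(\bar w,-k)$. The probabilities for the two helicities therefore satisfy

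$$
P_-(k)=P_+(-k). \tag{13}
$$

## IV. Conversion along the scattering orbit

For the static black hole at fixed $k$, we need the Reissner-Nordström orbits with $Q\le M$. With $u=1/r$, they obey

$$
\left(\frac{du}{d\phi}\right)^2=\frac1{b^2}-u^2+2Mu^3-Q^2u^4,\qquad \frac{d\phi}{d\lambda}=bu^2 .
$$

A scattered ray sweeps the angle $\Phi=\pi+\Delta\varphi$, where $\Delta\varphi$ is the deflection angle. By reflection symmetry in the orbital plane we may take $w$ real, so that $w=Qb/r^3$. The two helicities then have the same $P$, and Eq. (13) shows that $P$ is even in $k$. We take $k\ge0$ in this section.

Removing the trace, which only changes the common phase, we obtain

$$
i\frac{d\Psi}{d\phi}=\mathsf H\Psi,\qquad \mathsf H=Qu\,\sigma_x+kQ^2bu^4\,\sigma_z, \tag{14}
$$

where $\sigma_i$ are the Pauli matrices. In general relativity this gives the known result [10,12]

$$
P(0)=\cos^2\Sigma,\qquad \Sigma=Q\int_0^\Phi u\,d\phi. \tag{15}
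$$

We first bound $1-P$ at large $k$. The unit vector $\mathbf n=\Psi^\dagger\boldsymbol\sigma\Psi$ obeys $d\mathbf n/d\lambda=2\,\mathbf B\times\mathbf n$ with $\mathbf B=(w,0,kw^2)$. Its polar angle $\gamma$ starts at zero and satisfies $|d\gamma/d\lambda|\le2w$. At the end of the ray, $1-P=\sin^2(\gamma/2)$.

Suppose that $k\ge b^3/Q^2$, and set $r_*=(kQ^2b^2)^{1/5}\ge b$. Since $f<1$ along the ray, the turning point lies inside $r=b$. On each of the two legs outside $r_*$,

$$
\int w\,d\lambda\le Q\int_0^{1/r_*}\frac{bu\,du}{\sqrt{1-b^2u^2}}\le\frac{Qb}{r_*^2}.
$$

These legs together change $\gamma$ by at most $4Qb/r_*^2$.

Inside $r_*$ we follow the angle between $\mathbf n$ and $\mathbf B$. Precession does not change this angle, so it varies no faster than the direction of $\mathbf B$. The polar angle of $\mathbf B$ is $\arctan(1/kw)$. It starts from a value $\vartheta_*\le r_*^3/(kQb)=Qb/r_*^2$, decreases until the turning point, and returns to $\vartheta_*$. Its total variation is thus at most $2\vartheta_*$. Passing between $\gamma$ and the angle to $\mathbf B$ costs at most $\vartheta_*$ at each end.

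Adding all contributions gives $\gamma\le8Qb/r_*^2$, that is,

$$
1-P\le16\left(\frac{Qb}{\kappa^2\omega^2}\right)^{2/5}\qquad\text{for}\quad|\kappa|\omega\ge\frac{b^3}{Q^2}. \tag{16}
$$

This bound does not depend on how many times the ray circles the black hole.

We next find the exact behavior at large $k$ and fixed $b$. Put $s(\lambda)=\int_{-\infty}^\lambda w^2d\lambda'$ and

$$
T\equiv s(\infty)=Q^2b\int_0^\Phi u^4d\phi .
$$

In Eq. (11), the variables $c_1=e^{2iks}\Psi_1$ and $c_2=\Psi_2$ satisfy $i\dot c_1=we^{2iks}c_2$ and $i\dot c_2=we^{-2iks}c_1$. An integration by parts gives

$$
c_2=-iGc_1+i\int_{-\infty}^\lambda G\,\dot c_1\,d\lambda',\qquad G=\int_0^{s}\frac{e^{-2iks'}}{w}\,ds'. \tag{17}
$$

Near $s=0$ we have $s=\tfrac15Q^2b^2u^5[1+O(u^2)]$, and so

$$
\frac1w=(Qb)^{1/5}(5s)^{-3/5}\left[1+O(s^{2/5})\right], \tag{18}
$$

where the bracket is a convergent series in $s^{1/5}$. The function $1/w$ is symmetric about $s=T/2$, smooth in the interior, and monotonic on each half.

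The intervals of length $1/k$ at the two ends contribute $O(k^{-2/5})$ to $G$. By the second mean value theorem, the rest contributes $O(k^{-1}k^{3/5})$. Thus $\sup|G|=O(k^{-2/5})$. Since $|\dot c_1|=w|c_2|$ and $\int w\,d\lambda=\Sigma$, Eq. (17) gives in turn

$$
\sup|c_2|=O(k^{-2/5}),\qquad c_1=1+O(k^{-2/5}),\qquad c_2(\infty)=-iG(\infty)+O(k^{-4/5}).
$$

The expansion of the Fourier integral $G(\infty)$ comes from its endpoints [19]. Using Eq. (18) and

$$
\int_0^\infty s^{-3/5}e^{-2iks}ds=\Gamma(\tfrac25)(2k)^{-2/5}e^{-i\pi/5},
$$

we obtain

$$
G(\infty)=\left(\tfrac25\right)^{3/5}\Gamma(\tfrac25)\left(\frac{Qb}{k^2}\right)^{1/5}e^{-ikT}\cos\left(kT-\frac\pi5\right)+O(k^{-4/5}).
$$

Therefore

$$
1-P=\left(\tfrac25\right)^{6/5}\Gamma(\tfrac25)^2\left(\frac{Qb}{\kappa^2\omega^2}\right)^{2/5}\cos^2\!\left(|\kappa|\omega T-\frac\pi5\right)+O\!\left(|\kappa\omega|^{-6/5}\right). \tag{19}
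$$

The numerical coefficient is about $1.64$, and the exponent in Eq. (16) is optimal. The oscillation is the interference between conversion on the incoming leg and conversion on the outgoing leg.

Equations (15) and (19) show that the limits $\kappa\to0$ and $\omega\to\infty$ do not commute. Taking $\kappa\to0$ first gives $P=\cos^2\Sigma$, whereas taking $\omega\to\infty$ first gives $P=1$.

## V. Strong gravitational lensing

We now consider $\epsilon\equiv b/b_c-1\ll1$ at fixed $k$. Let $R=1/u_c$ be the radius of the unstable circular orbit and $x=Q/R$. Then

$$
R=\tfrac12\left(3M+\sqrt{9M^2-8Q^2}\right),\qquad b_c^2=\frac{3R^2}{1-x^2},\qquad 0<x\le\tfrac12 .
$$

The orbit equation becomes $(du/d\phi)^2=y^2-y_0^2$, where $y_0^2=b_c^{-2}-b^{-2}=O(\epsilon)$ and

$$
y=(u_c-u)\sqrt{Z},\qquad Z=\tfrac13(1-x^2)(1+2Ru)-x^2R^2u^2. \tag{20}
$$

The polynomial $Z$ is concave and positive at $u=0$ and $u=u_c$, so it is positive in between. The deflection angle diverges as $-a_1\log\epsilon$, with $a_1=Z(u_c)^{-1/2}=(1-2x^2)^{-1/2}$ [1,2].

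Let $\mathsf V_b(\phi)$ be the propagator of Eq. (14) starting from $\phi=0$. The matrix $\mathsf H$ is real and symmetric, and it is even about the turning point $\phi=\Phi/2$. The propagator for the whole ray is therefore

$$
\mathsf U=\mathsf V_b(\Phi/2)^T\,\mathsf V_b(\Phi/2).
$$

On the circular orbit, $\mathsf H$ is a constant matrix $\mathsf H_c$ with eigenvalues $\pm\Omega$, where

$$
\Omega=\frac QR\sqrt{1+\left(\frac{\kappa\omega\,Q\,b_c}{R^3}\right)^2}. \tag{21}
$$

Let $u_\infty(\phi)$ be the orbit with $b=b_c$ that comes from infinity and spirals onto the circle. The integral $\int_0^\infty(u_c-u_\infty)d\phi=\int_0^{u_c}Z^{-1/2}du$ is finite. Hence the limit

$$
\mathsf Y=\lim_{\phi\to\infty}e^{i\mathsf H_c\phi}\,\mathsf V_{b_c}(\phi)\in SU(2) \tag{22}
$$

exists.

We compare $u_\infty$ with the orbit $u_b$, which turns at $u_0=u_c-O(y_0)$. First,

$$
\int_0^{\Phi/2}(u_c-u_b)\,d\phi=\int_0^{u_0}\frac{y}{\sqrt{y^2-y_0^2}}\frac{du}{\sqrt Z}=\int_0^{u_c}\frac{du}{\sqrt Z}+O(y_0).
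$$

The last step uses the fact that $y$ is a regular coordinate near $u_c$, together with $\int_{y_0}^\infty[\,y(y^2-y_0^2)^{-1/2}-1]\,dy=y_0$. Second, the orbit equation gives $u_b\le u_\infty$ for $\phi\le\Phi/2$. In particular $u_\infty(\Phi/2)\ge u_0$, and it follows that

$$
\int_{\Phi/2}^\infty(u_c-u_\infty)\,d\phi=O(y_0),\qquad \int_0^{\Phi/2}|u_\infty-u_b|\,d\phi=O(y_0).
$$

Two unitary propagators differ in norm by at most the integral of the norm of the difference of their generators. The explicit factor $b$ in $\mathsf H$ contributes only $O(\epsilon\log\epsilon)$. Thus $\mathsf V_b(\Phi/2)=e^{-i\mathsf H_c\Phi/2}\mathsf Y+O(\epsilon^{1/2})$, and

$$
\mathsf U=\mathsf Y^Te^{-i\mathsf H_c\Phi}\,\mathsf Y+O(\epsilon^{1/2}). \tag{23}
$$

For every $\Phi$, the leading term is a symmetric matrix in $SU(2)$, so its off-diagonal element is purely imaginary. This element is also a linear combination of $\cos\Omega\Phi$ and $\sin\Omega\Phi$. It therefore equals $-iC\sin(\Omega\Phi+\chi)$, where $0\le C\le1$ and

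$$
C\sin\chi=i(\mathsf Y^T\mathsf Y)_{21},\qquad C\cos\chi=(\mathsf Y^T\mathsf H_c\mathsf Y)_{21}/\Omega .
$$

When the source, lens and observer are nearly aligned, the $n$-th relativistic image has $\Phi\simeq(2n+1)\pi$. Its flux is

$$
\mathcal F_n=\mu_nP_n,\qquad P_n=1-C^2\sin^2\!\big[(2n+1)\pi\Omega+\chi\big]+O(\epsilon_n^{1/2}). \tag{24}
$$

The coefficients $C$, $\chi$ and $\Omega$ depend only on $Q/M$ and $\kappa\omega/M$. The remainder has the same order as the one quoted for the deflection angle in Ref. [7]. Since $\mu_1/\mu_2\simeq e^{2\pi/a_1}$ [1], the flux ratio of the first two images is

$$
\mathcal R\equiv\frac{\mathcal F_1}{\mathcal F_2}\simeq e^{2\pi/a_1}\,\frac{P_1}{P_2}. \tag{25}
$$

This replaces the expression $\mathcal R\simeq e^{2\pi/a_1}$ of Ref. [7].

At $\kappa=0$ all the generators commute. Then $C=1$, $\Omega=x$, and $\chi=-2Q\int_0^{u_c}Z^{-1/2}du$, which evaluates to

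$$
\chi=2\arctan\frac{\sqrt3\,x}{\sqrt{1-x^2}}-2\arctan\frac{3x\sqrt{1-2x^2}}{1-4x^2}. \tag{26}
$$

In the extremal limit $x\to1/2$ we find $\chi=-\pi/2$ and $\Sigma=\Delta\varphi/2$, which reproduces the exact relation of Ref. [12].

For small charge, $\chi=-2(3-\sqrt3)x+O(x^3)$, and Eq. (25) gives

$$
\frac{\mathcal R}{e^{2\pi}}\simeq1+2\pi\left(8\pi-13+4\sqrt3\right)x^2+O(x^4)\qquad(\kappa=0). \tag{27}
$$

The coefficient of $x^2$ is positive. Thus every sufficiently small charge raises the flux ratio above the Schwarzschild value $e^{2\pi}$ within general relativity. At $Q\simeq0.35M$, where $5\pi x+\chi=\pi/2$, the second image is extinguished altogether. A large flux ratio is therefore not by itself evidence for EiBI.

The frequency dependence does provide such a test. Consider two images with impact parameters $b\neq b'$, and let $\varrho(k)=P_b(k)/P_{b'}(k)$. Since $w$ and $w^2$ are integrable, the Dyson series of Eq. (11) converges for all complex $k$. Each $P$ thus extends to an entire function, and $\varrho$ is meromorphic and even.

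By Eq. (19), $\varrho\to1$ as $k\to\infty$. However, $\varrho$ is not identically $1$, because $\limsup k^{4/5}(1-P_b)$ is proportional to $b^{2/5}$. So the flux ratio varies with frequency if and only if $\kappa\neq0$.

Suppose now that two couplings with $0<|\kappa|<|\kappa'|$ gave the same ratio on some interval of $\omega$. Analytic continuation would give $\varrho(k)=\varrho(|\kappa'/\kappa|^jk)$ for every positive integer $j$. Letting $j\to\infty$ would force $\varrho\equiv1$, a contradiction. Hence, for given $M$ and $Q$, the flux ratio of two images over any frequency band determines $|\kappa|$ uniquely. The spectrum of the source cancels in this ratio.

As an example, take $Q=0.5M$, for which $x=0.177$, $b_c=4.97M$ and $\chi=-0.459$ at $\kappa=0$. Equation (24) gives $P_1\simeq0.12$ and $P_2\simeq0.47$, so that $P_1/P_2\simeq0.27$. The magnitude difference $2.5\log_{10}\mathcal R$ is then $5.2$, whereas it is $6.6$ when $P=1$. This change is larger than either of those found in Ref. [7] for $\kappa=\pm10M^2$.

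On the other hand, Eq. (16) confines $P_1/P_2$ to the interval $(0.83,1.2)$ as soon as $|\kappa|\omega\ge b_1^3/Q^2\simeq5\times10^2M$, where $b_1$ is the impact parameter of the first image. A ratio outside this interval, measured at a single frequency, therefore implies

$$
|\kappa|<\frac{b_1^3}{Q^2\omega}. \tag{28}
$$

For the Galactic-center mass $M=4.4\times10^6M_\odot$ used in Ref. [7] and a wavelength of $1.3$ mm, we have $\omega M\simeq3\times10^{13}$. Equation (28) then reads $|\kappa|/M^2<2\times10^{-11}$.

## VI. Rotating black hole

The flux from the static black hole is insensitive to the sign of $\kappa$ at fixed $|k|$. Rotation removes this degeneracy. In this section we assume that there is a rotating solution of Eq. (2) that depends smoothly on $\kappa$ and reduces to the Kerr-Newman black hole with spin parameter $a$. We do not construct it, and only its $\kappa=0$ limit enters Eq. (11).

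Let $\zeta=r-ia\cos\theta$. The Kerr-Newman Maxwell spinor is a constant multiple of $Q\zeta^{-3}$ times the Killing spinor. The contraction of the Killing spinor with two copies of the parallel-transported spinor of $p$ is constant along the ray [20], and $w$ is proportional to the same contraction of the Maxwell spinor. Its modulus follows from $v^2=(E^2+B^2)p_\perp^2=Q^2K/|\zeta|^6$, where $K$ is Carter's constant. Up to a constant phase,

$$
w=\frac{Q\sqrt K}{(r-ia\cos\theta)^3} \tag{29}
$$

for one helicity, which we label $+$.

Unpolarized light emerges with the degree of circular polarization

$$
\Pi=\frac{P_+-P_-}{P_++P_-}.
$$

By Eq. (13), $\Pi$ is odd in $\kappa$, and it vanishes in general relativity at this order. For $\kappa\neq0$, the varying phase of $w$ adds to the refractive term for one helicity and subtracts from it for the other. The same mechanism is known for neutrinos in a twisting magnetic field [21]. We now show that $\Pi$ is nonzero for almost every ray.

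We label the rays by Bardeen's coordinates $(\alpha,\beta)$ on the sky of an observer at inclination $\iota$. Then $L=-\alpha\sin\iota$ and $K=\beta^2+(\alpha+a\sin\iota)^2$. The scattered rays are those for which

$$
\mathcal V(r)=(r^2+a^2-aL)^2-(r^2-2Mr+a^2+Q^2)K
$$

is negative somewhere outside the horizon $r_+$.

Increasing $|\beta|$ preserves this property, so the scattered rays form a connected open set that includes all large $b=(\alpha^2+\beta^2)^{1/2}$. The largest root of $\mathcal V$ is simple. Otherwise, since $\mathcal V(r_+)\ge0$, all four roots would be positive, whereas their sum is zero.

In the Mino time $\lambda_M$, defined by $d\lambda=|\zeta|^2d\lambda_M$, the variables $u$ and $\cos\theta$ obey polynomial second-order equations. The ray crosses $u=0$ transversally at both ends of a finite interval of $\lambda_M$. The coefficients $|\zeta|^2w$ and $|\zeta|^2|w|^2$ of Eq. (11) are analytic there. Thus $P_\pm$ are real analytic in $(\alpha,\beta)$ on the set of scattered rays, and also in $M$, $Q$, $a$ and $\nu\equiv kQ^2$.

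The difference $P_+-P_-$ is odd in $\nu$ and vanishes at $a=0$. At fixed $\nu$ it is even in $Q$ and vanishes at $Q=0$. It is therefore divisible by $\nu aQ^2$. Its leading term at large $b$ follows from first-order perturbation theory along a straight line:

$$
1-P_\pm\simeq\left|\int|w|\,e^{i(\pm\arg w-\delta)}d\lambda\right|^2,\qquad \delta=2k\int_0^\lambda|w|^2d\lambda' .
$$

Put $\lambda=b\tan z$, with $|z|<\pi/2$. Then

$$
|w|\,d\lambda=\frac Qb\cos z\,dz,\qquad \frac{d\delta}{dz}=\frac{2kQ^2}{b^3}\cos^4z ,
$$

and the part of $\arg w\simeq3a\cos\theta/r$ that is odd in $z$ is $(3a/b)\cos\iota\,\sin z\cos z$. Since $\delta$ is odd and $\int|w|\,d\lambda=2Q/b$, the term bilinear in $\arg w$ and $\delta$ gives

$$
P_+-P_-\simeq-\frac{8Q}{b}\int|w|\,\delta\,\arg w\,d\lambda=-\frac{16\,k\,aQ^4\cos\iota}{b^6}\int_{-\pi/2}^{\pi/2}\cos^7z\,dz ,
$$

where we have integrated by parts. The last integral is $32/35$, and so

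$$
\Pi=-\frac{256}{35}\,\frac{\kappa\omega\,a\,Q^4\cos\iota}{b^6}+O(b^{-7}). \tag{30}
$$

If $\kappa aQ\cos\iota\neq0$, then $P_+-P_-$ is an analytic function on a connected set and is not identically zero. Its zeros form a closed set of measure zero. Hence $\Pi\neq0$ almost everywhere outside the shadow, including the region arbitrarily close to its edge where the relativistic images lie. For a known lens geometry, the handedness of any such image distinguishes $\kappa$ from $-\kappa$.

## VII. Conclusion

We have derived the flux of the images formed by an electrically charged black hole in EiBI from the coupled electromagnetic and gravitational perturbations. For $|\kappa|\omega\to\infty$, the light is not converted and follows the null geodesics of $g_{\mu\nu}-8\pi\kappa T_{\mu\nu}$. For finite $\kappa\omega$, the images keep their Reissner-Nordström positions, but their fluxes are given by Eq. (24). The passage between the two regimes is bounded by Eq. (16) and described asymptotically by Eq. (19).

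As a result, the magnifications respond to $|\kappa|\sim M/\omega$ rather than only to $|\kappa|\sim M^2$. A flux ratio above the Schwarzschild value does not distinguish EiBI from general relativity. The frequency dependence of that ratio does, and it determines $|\kappa|$. Under the assumption of Sec. VI, the circular polarization produced by a rotating black hole also gives the sign of $\kappa$.

These results concern the same idealized system as Ref. [7], namely a classical Maxwell field around a strongly charged black hole with no other matter. Plasma and quantum vacuum polarization add refractive terms to Eq. (11) and can dominate the EiBI term. Astrophysical black holes are also expected to be nearly neutral, and light-by-light scattering constrains $\kappa$ far more tightly than lensing does [22]. The number following Eq. (28) therefore measures the gain in sensitivity within the model and is not an observational forecast.
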